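\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}

\newcommand{\J}{\mathcal J}
\newcommand{\Lie}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ol}{\overline}
\newcommand{\db}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dv}{div}

\title{A direct proof of the Matsushima--Lichnerowicz theorem\\
for generalized K\"ahler manifolds of symplectic type}
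\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,\J)$ be a compact generalized complex manifold with $H^1(M,\C)=0$.
Goto proved that its Lie algebra of automorphisms is reductive whenever $\J$
belongs to a generalized K\"ahler structure of symplectic type with constant
scalar curvature. His proof and its later extensions rest on the theorem that
the scalar curvature is a moment map on an infinite dimensional space of almost
generalized complex structures. We give a short proof in which $\J$ stays fixed
and no moment map occurs. The main step is to commute two Lie derivatives of a
pure spinor and integrate. We also avoid the generalized Hodge decomposition
and the flux conjecture, which the original proof uses.
\end{abstract}

\section{Introduction}

The automorphisms of a compact complex manifold restrict the metrics it can
carry. By the theorems of Matsushima \cite{Ma} and Lichnerowicz \cite{Li}, a
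K\"ahler metric of constant scalar curvature can exist only if the Lie algebra
of holomorphic vector fields is reductive. In the geometry of Hitchin \cite{Hi}
and Gualtieri \cite{Gua11,Gua14}, a K\"ahler structure is replaced by a
commuting pair $(\J,\J_\psi)$ of generalized complex structures, and the pair
is of symplectic type when $\J_\psi$ comes from a symplectic form. Goto
\cite{Go20} defined the scalar curvature $S$ of such a pair by a formula in
pure spinors and showed that it is a moment map; the toric case was treated by
Boulanger \cite{Bo}. In \cite{Go22} Goto extended the
Matsushima--Lichnerowicz theorem to this setting.

The proof in \cite{Go22} has three parts. First, the space of all almost
generalized complex structures compatible with $\J_\psi$ is given a K\"ahler
structure, and the moment map property of $S$ is established on it. This
requires an analysis of the Nijenhuis tensor and its variation, and it leads to
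an identity for a fourth order operator. Second, automorphisms are represented
by functions through the generalized K\"ahler identities and Hodge
decomposition of \cite{Gua04}. Third, the real automorphisms are shown to
generate a compact group by means of Ono's solution of the flux conjecture
\cite{On}. Apostolov, Streets and Ustinovskiy later obtained a version for the
reduced automorphism group of the underlying holomorphic Poisson manifold
\cite{ASU1}, and a version beyond symplectic type \cite{ASU2}. They deduce
these from the moment map theorem by a formal argument, a general form of which
is given in \cite{DR}. Every proof known to us thus depends on the moment map
theorem.

Here we work with the single structure $\J$. For a complex function $u$, the
tensor $\eps_u=\db\J_\psi\db u$ vanishes exactly when $u$ defines an
automorphism. Applying the identity
$[\Lie_X,\Lie_{\ol X}]=\Lie_{[X,\ol X]}$ to a pure spinor of $\J$, with $X$ the
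Hamiltonian vector field of $u$, we obtain
\begin{equation}\label{eq:main}
\int_M\bigl(|\eps_u|^2-|\eps_{\ol u}|^2\bigr)\,\vol
=2i\int_M S\,\{u,\ol u\}\,\vol .
\end{equation}
This replaces the first part. For the second part we solve one scalar elliptic
equation and use Stokes' theorem. For the third, the $L^2$ product of functions
suffices.

Up to normalization, \eqref{eq:main} is the integrated form of
\cite[Proposition 6.2]{Go22}. The plan of showing that $\eps_u=0$ implies
$\eps_{\ol u}=0$ is also Goto's, and goes back to Lichnerowicz. Our
contribution is the direct derivation, which is modelled on the Gauss--Codazzi
equation for a line subbundle. For almost complex structures, the analogue of
the intermediate formula \eqref{eq:ricci} is due to Garc\'ia-Prada, Salamon and
Trautwein \cite[(2.33)]{GST}. Lemma \ref{lem:closed} adapts the classical
Hodge--Riemann argument for $1$-forms on a K\"ahler manifold, and the use of an
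invariant inner product to prove reductivity is standard. From
\cite{Go20,Go22} our proof takes only definitions.

Section \ref{sec:prelim} contains these definitions and some linear algebra.
In Section \ref{sec:formula} we prove \eqref{eq:main}. In Section
\ref{sec:lie} we identify the Lie algebra $\g_0$ of reduced automorphisms with
a Poisson algebra of functions, and compare it with the Lie algebra $\g_\J$ of
all automorphisms. In Section \ref{sec:main} we deduce
\cite[Theorems 6.4 and 6.5]{Go22}:

\medskip
{\sc Theorem} \ref{thm:main}.
{\it Let $(M,\J,\J_\psi)$ be a compact generalized K\"ahler manifold of
symplectic type whose scalar curvature is constant. Then $\g_0$ is reductive.
If moreover $H^1(M,\C)=0$, then $\g_\J$ is reductive.}

\section{Generalized complex and generalized K\"ahler structures}
\label{sec:prelim}

Throughout, $M$ is a compact manifold of dimension $2n$. Treating its
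components separately, we assume it connected. Functions, forms and vector
fields are complex unless called real, and $T$ is the complexified tangent
bundle.

\subsection{Brackets, pure spinors and automorphisms}

For $e=Z+\xi$ and $e'=W+\zeta$ in $\Gamma(T\oplus T^*)$ put $\pi(e)=Z$ and
\[
\lan e,e'\ran=\tfrac12\bigl(\xi(W)+\zeta(Z)\bigr),\qquad
[e,e']=[Z,W]+\Lie_Z\zeta-\iota_Wd\xi .
\]
This is the Dorfman bracket. It agrees with the Courant bracket on isotropic
subbundles, and
\begin{equation}\label{eq:dorfman}
[e_1,e_2]+[e_2,e_1]=2d\lan e_1,e_2\ran,\qquad
\pi(e)\lan e_1,e_2\ran=\lan[e,e_1],e_2\ran+\lan e_1,[e,e_2]\ran .
\end{equation}
The action $e\cdot\alpha=\iota_Z\alpha+\xi\wedge\alpha$ on forms satisfies
$e\cdot e'+e'\cdot e=2\lan e,e'\ran$. We write
\[
\Lie_e\alpha=d(e\cdot\alpha)+e\cdot d\alpha=\Lie_Z\alpha+d\xi\wedge\alpha .
\]
The Mukai pairing $\lan\alpha,\beta\ran_s$ is the top degree part of
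$\alpha\wedge\sigma\beta$, where $\sigma=(-1)^{k(k-1)/2}$ on $k$-forms. The
action of $e$ is skew for this pairing, and hence so is the wedge product with
a $2$-form. Thus
\begin{equation}\label{eq:mukai}
\lan e\cdot\alpha,\beta\ran_s=-\lan\alpha,e\cdot\beta\ran_s,\qquad
\lan\Lie_e\alpha,\beta\ran_s+\lan\alpha,\Lie_e\beta\ran_s
=\Lie_{\pi(e)}\lan\alpha,\beta\ran_s .
\end{equation}

A generalized complex structure is a real orthogonal endomorphism $\J$ of
$T\oplus T^*$ with $\J^2=-1$ whose $(-i)$-eigenbundle $L$ is closed under the
bracket. The bundle $L$ is isotropic. We write $e=e^{1,0}+e^{0,1}$ according to
$T\oplus T^*=L\oplus\ol L$, and identify $\ol L$ with $L^*$ by
$a(e)=2\lan a,e\ran$. The Lie algebroid differential of $L$ is given on
functions and on sections of $\ol L$ by
\[
\db f=(df)^{0,1},\qquad
\db a(e_1,e_2)=\pi(e_1)a(e_2)-\pi(e_2)a(e_1)-a([e_1,e_2]).
\]
We use two basic facts from \cite{Gua11}.
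\begin{itemize}
\item The forms annihilated by $L$ make up a line bundle $K_\J$. Each local
generator $\phi$ of $K_\J$ satisfies $d\phi=\eta'\cdot\phi$ for a unique
section $\eta'$ of $\ol L$.
\item The complex $(\Gamma(\wedge^\bullet\ol L),\db)$ is elliptic, and $\db$ is
a derivation of the Schouten extension of the bracket of $\ol L$. Hence
$\g_\J:=H^1(\wedge^\bullet\ol L,\db)$ is a finite dimensional Lie algebra,
called the \emph{Lie algebra of automorphisms} of $\J$.
\end{itemize}
For $s\in\Gamma(T\oplus T^*)$ and $e_1,e_2\in\Gamma(L)$, the rules
\eqref{eq:dorfman} give
\begin{equation}\label{eq:cocycle}
(\db s^{0,1})(e_1,e_2)=2\lan[e_1,s],e_2\ran-2\pi(e_2)\lan s,e_1\ran
=-2\lan[s,e_1],e_2\ran .
\end{equation}
So $\db s^{0,1}=0$ if and only if $s$ \emph{preserves} $L$, in the sense that
$[s,\Gamma(L)]\subset\Gamma(L)$.

\subsection{Structures of symplectic type and their scalar curvature}

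Let $\omega$ be a real symplectic form, $b$ a real closed $2$-form, and
$\psi=e^{b-i\omega}$. The annihilator $L_\psi$ of $\psi$ is the
$(-i)$-eigenbundle of a generalized complex structure $\J_\psi$. The pair
$(\J,\J_\psi)$ is a \emph{generalized K\"ahler structure of symplectic type} if
$\J$ and $\J_\psi$ commute and $\lan-\J\J_\psi e,e\ran>0$ for all real
$e\neq0$. We fix such a pair. Then
\[
L=L^+\oplus L^-,\qquad L_\psi=L^+\oplus\ol{L^-},\qquad\text{where}\quad
L^+=L\cap L_\psi,\quad L^-=L\cap\ol{L_\psi}.
\]
Since $-\J\J_\psi=\pm1$ on $L^\pm$ and $L_\psi$ is isotropic, there are local
frames $p_j$ of $L^+$ and $q_k$ of $L^-$ with
\begin{equation}\label{eq:frames}
2\lan p_j,\ol p_k\ran=\delta_{jk},\qquad
2\lan q_j,\ol q_k\ran=-\delta_{jk},\qquad
\lan p_j,\ol q_k\ran=0\qquad(1\le j,k\le n).
\end{equation}

Put $\vol=\omega^n/n!$. Then $\lan\psi,\ol\psi\ran_s=(-2i)^n\vol$, and we
define a bilinear pairing with values in functions by
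\[
(\alpha,\beta)=\lan\alpha,\beta\ran_s\big/\lan\psi,\ol\psi\ran_s .
\]
Let $\phi$ be a local generator of $K_\J$ with $(\phi,\ol\phi)=1$, for example
$q_1\cdots q_n\cdot\psi$. With $\eta=\eta'-\ol{\eta'}$ we have
\begin{equation}\label{eq:eta}
d\phi=\eta\cdot\phi,\qquad d\ol\phi=-\eta\cdot\ol\phi,\qquad
\eta=i(V+\theta),
\end{equation}
where $V$ is a real vector field and $\theta$ is a real $1$-form. Replacing
$\phi$ by $e^{it}\phi$, with $t$ a real function, adds $dt$ to $\theta$ and
leaves $V$ unchanged. Hence $\rho=d\theta$ is a global closed real $2$-form.

\begin{definition}[\cite{Go20,Go22}]\label{def:S}
The \emph{scalar curvature} of $(\J,\J_\psi)$ is
$S=\operatorname{Re}\bigl(\psi,d(\eta\cdot\ol\psi)\bigr)$. For a function $u$
put $\eps_u=\db\J_\psi\db u$. The \emph{Lie algebra of reduced automorphisms}
is
\[
\g_0=\{\,[\J_\psi\db u]\mid\eps_u=0\,\}\subset\g_\J .
\]
\end{definition}

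This $S$ is the explicit function called $\mu(\J)$ in \cite[Section 4]{Go22}.
The real part is not written there. This does not affect the theorem, since a
constant function has constant real part.

The map $\alpha\mapsto e^{-b}\wedge\alpha$ is real, commutes with $d$ and
preserves $\lan\,,\ran_s$. It induces $Z+\xi\mapsto Z+\xi+\iota_Zb$ on
$T\oplus T^*$, which preserves the pairing and the bracket and fixes $1$-forms.
It therefore leaves $S$ unchanged and identifies the corresponding algebras
$\g_0\subset\g_\J$. \emph{From now on we take $b=0$.} Then
$L_\psi=\{Z+i\iota_Z\omega\mid Z\in T\}$.

\subsection{Hamiltonian vector fields and two-forms}

For a function $u$, the section $X_u=\J_\psi du$ is the vector field with
$\iota_{X_u}\omega=-du$. The Poisson bracket $\{u,v\}=X_uv$ satisfies
$[X_u,X_v]=X_{\{u,v\}}$. Since $X_u$ preserves $\vol$, we have
$\int_M\{u,v\}\,\vol=0$. Since $\J$ and $\J_\psi$ commute,
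\begin{equation}\label{eq:eps}
X_u^{0,1}=\J_\psi\db u,\qquad
\eps_u(e_1,e_2)=-2\lan\Lie_{X_u}e_1,e_2\ran\quad(e_1,e_2\in\Gamma(L)),
\end{equation}
the second formula being \eqref{eq:cocycle}.

For a $2$-form $\gamma$ define $\Lambda\gamma$ by
$(\Lambda\gamma)\,\omega^n=n\,\gamma\wedge\omega^{n-1}$. Then
$\Lambda(\iota_Z\omega\wedge\iota_W\omega)=\omega(Z,W)$ and
$\Lambda(du\wedge\zeta)=\zeta(X_u)$. We define a Hermitian form $h$ on $T^*$
and a bilinear form $Q$ on $\wedge^2T^*$ by
\[
h(\xi,\zeta)=-i\Lambda(\xi\wedge\ol\zeta),\qquad
Q(\xi_1\wedge\xi_2,\zeta_1\wedge\zeta_2)
=\det\bigl(\Lambda(\xi_j\wedge\zeta_k)\bigr).
\]
In particular $Q(du\wedge dv,\gamma)=\gamma(X_u,X_v)$. Expansion in a Darboux
coframe gives the familiar identity
\[
n(n-1)\,\gamma_1\wedge\gamma_2\wedge\omega^{n-2}
=\bigl(\Lambda\gamma_1\,\Lambda\gamma_2-Q(\gamma_1,\gamma_2)\bigr)\,\omega^n,
\]
in which both sides are zero when $n=1$. By Stokes' theorem,
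\begin{equation}\label{eq:stokes}
\int_MQ(\gamma_1,\gamma_2)\,\vol=\int_M\Lambda\gamma_1\,\Lambda\gamma_2\,\vol
\qquad\text{if $\gamma_1$ is exact and $\gamma_2$ is closed.}
\end{equation}

\section{An integral formula for the generalized scalar curvature}
\label{sec:formula}

For a $2$-form $\gamma$, the pairing $\lan\psi,\gamma\wedge\ol\psi\ran_s$ is
the top degree part of $-\gamma\wedge e^{-2i\omega}$, so
$(\psi,\gamma\wedge\ol\psi)=\frac1{2i}\Lambda\gamma$. Since
$d(\eta\cdot\ol\psi)=(i\rho-d\iota_V\omega)\wedge\ol\psi$, Definition
\ref{def:S} reads
\begin{equation}\label{eq:S}
S=\tfrac12\Lambda\rho .
\end{equation}

For a vector field $X$ consider the local function
$\kappa(X)=(\Lie_X\phi,\ol\phi)$. Divergences are taken with respect to $\vol$.

\begin{lemma}\label{lem:kappa}
We have $\kappa(X)=i\theta(X)+m(X)$, where $m(X)=\dv\pi(X^{0,1})$.
\end{lemma}

\begin{proof}
Since $X^{1,0}\cdot\phi=0$ and $X^{0,1}\cdot\ol\phi=0$, equation
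\eqref{eq:eta} gives
\[
\Lie_{X^{1,0}}\phi=2\lan X^{1,0},\eta\ran\,\phi,\qquad
\Lie_{X^{0,1}}\ol\phi=-2\lan X^{0,1},\eta\ran\,\ol\phi .
\]
By \eqref{eq:mukai} and $(\phi,\ol\phi)=1$, the second equation implies
$(\Lie_{X^{0,1}}\phi,\ol\phi)=2\lan X^{0,1},\eta\ran+m(X)$. Adding the two
contributions, $\kappa(X)=2\lan X,\eta\ran+m(X)=i\theta(X)+m(X)$.
\end{proof}

The field $X_u$ preserves $\omega$, hence also the isotropic bundles $L_\psi$
and $\ol{L_\psi}$. By \eqref{eq:eps}, $\eps_u$ therefore vanishes on
$\wedge^2L^+$ and on $\wedge^2L^-$. Thus the function
\[
|\eps_u|^2=\sum_{j,k}|\eps_u(p_j,q_k)|^2,
\]
which does not depend on the frames \eqref{eq:frames}, vanishes only where
$\eps_u$ does.

\begin{lemma}\label{lem:chi}
For $X=X_u$ we have $\Lie_X\phi=\kappa(X)\phi+\chi$, where
\[
(\chi,\ol\phi)=(\phi,\ol\chi)=0,\qquad(\chi,\ol\chi)=-|\eps_u|^2 .
\]
\end{lemma}

\begin{proof}
Put $c_{jk}=-\eps_u(p_j,q_k)$ and
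$\chi=\sum c_{jk}\,\ol p_j\cdot\ol q_k\cdot\phi$. By \eqref{eq:eps} and
\eqref{eq:frames},
\[
(\Lie_Xp_j)^{0,1}=-\sum_kc_{jk}\,\ol q_k,\qquad
(\Lie_Xq_k)^{0,1}=-\sum_jc_{jk}\,\ol p_j .
\]
Applying $\Lie_X$ to $p_j\cdot\phi=0$ and to $q_k\cdot\phi=0$, we get
\[
p_j\cdot\Lie_X\phi=\sum_kc_{jk}\,\ol q_k\cdot\phi=p_j\cdot\chi,\qquad
q_k\cdot\Lie_X\phi=\sum_jc_{jk}\,\ol p_j\cdot\phi=q_k\cdot\chi .
\]
So $\Lie_X\phi-\chi$ is annihilated by $L$ and is a multiple of $\phi$. Moving
$\ol p_j$ or $p_j$ across the pairing by \eqref{eq:mukai} shows that
$(\chi,\ol\phi)=(\phi,\ol\chi)=0$. Hence the multiple is $\kappa(X)\phi$.
Finally $q_k\cdot p_j\cdot\chi=-c_{jk}\phi$, and so
\[
(\chi,\ol\chi)=\sum\ol c_{jk}\,(q_k\cdot p_j\cdot\chi,\ol\phi)
=-\sum|c_{jk}|^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:formula}
Formula \eqref{eq:main} holds for every $u\in C^\infty(M,\C)$.
\end{proposition}

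\begin{proof}
Let $X=X_u$, so that $\ol X=X_{\ol u}$ and
$\Lie_X\ol\phi=\ol{\Lie_{\ol X}\phi}$. Both fields preserve $\vol$, so by
\eqref{eq:mukai} their Lie derivatives obey the Leibniz rule for $(\,,)$.
Differentiating $(\phi,\ol\phi)=1$, $\kappa(\ol X)$ and $\kappa(X)$, and using
Lemma \ref{lem:chi}, we find
\begin{align*}
0&=\kappa(X)+\ol{\kappa(\ol X)},\\
X\kappa(\ol X)&=(\Lie_X\Lie_{\ol X}\phi,\ol\phi)
+|\kappa(\ol X)|^2-|\eps_{\ol u}|^2,\\
\ol X\kappa(X)&=(\Lie_{\ol X}\Lie_X\phi,\ol\phi)+|\kappa(X)|^2-|\eps_u|^2 .
\end{align*}
The first line gives $|\kappa(X)|=|\kappa(\ol X)|$. Subtracting the third line
from the second and applying Lemma \ref{lem:kappa},
\begin{align*}
|\eps_u|^2-|\eps_{\ol u}|^2
&=X\kappa(\ol X)-\ol X\kappa(X)-\kappa([X,\ol X])\\
&=i\rho(X,\ol X)+Xm(\ol X)-\ol Xm(X)-m([X,\ol X]).
\end{align*}
Since $\dv X=\dv\ol X=0$, each of the last three terms is the divergence of a
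global vector field. Therefore
\begin{equation}\label{eq:ricci}
\int_M\bigl(|\eps_u|^2-|\eps_{\ol u}|^2\bigr)\,\vol
=i\int_M\rho(X_u,X_{\ol u})\,\vol .
\end{equation}
By \eqref{eq:stokes} with $\gamma_1=du\wedge d\ol u$ and $\gamma_2=\rho$, the
right side is $i\int_M\{u,\ol u\}\,\Lambda\rho\,\vol$. Now use \eqref{eq:S}.
\end{proof}

\section{The Lie algebras $\g_\J$ and $\g_0$}\label{sec:lie}

No assumption on $S$ is made in this section.

\subsection{Two splittings of the tangent bundle}

Put $T_\pm=\pi(L^\pm)$. These bundles define the two complex structures of the
bihermitian description \cite{Gua14}, although we shall not need this. Let
$(A,B)$ be either $(T_+,\ol{T_-})$ or $(T_-,\ol{T_+})$. Let $A^*\subset T^*$ be
the annihilator of $B$, and $B^*\subset T^*$ that of $A$.

\begin{lemma}\label{lem:split}
The bundles $A$ and $B$ are involutive, and $T=A\oplus B$. The splitting
$T^*=A^*\oplus B^*$ is $h$-orthogonal, with $h$ positive definite on $A^*$ and
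negative definite on $B^*$. Moreover $Q(\gamma,\ol\gamma)>0$ for every nonzero
$\gamma\in A^*\wedge B^*$.
\end{lemma}

\begin{proof}
The isomorphism $\pi:L_\psi=L^+\oplus\ol{L^-}\to T$ preserves brackets and
carries $\lan e_1,\ol e_2\ran$ to the Hermitian form $i\omega(Z_1,\ol Z_2)$.
So, for the first pair, $A$ and $B$ are involutive and complementary. They are
orthogonal for this form, which is positive on $A$ and negative on $B$.
Conjugation reverses the sign of the form, so the same holds for the second
pair. The map $Z\mapsto\iota_{\ol Z}\omega$ takes $A$ onto $A^*$ and $B$ onto
$B^*$, and $h(\iota_{\ol Z}\omega,\iota_{\ol W}\omega)=i\omega(W,\ol Z)$. This
proves the claims about $h$. Finally, choose bases $\xi_j$ of $A^*$ and
$\zeta_k$ of $B^*$ that are orthonormal for $h$ and $-h$ respectively. For
$\gamma=\sum\gamma_{jk}\,\xi_j\wedge\zeta_k$ the definition of $Q$ gives
$Q(\gamma,\ol\gamma)=\sum|\gamma_{jk}|^2$.
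\end{proof}

Write $d_Af$ for the $A^*$-component of $df$.

\begin{lemma}\label{lem:closed}
{\rm(i)} If $d_Af=0$, then $f$ is constant.

{\rm(ii)} If $\alpha\in\Gamma(A^*)$ and $d\alpha$ vanishes on $\wedge^2A$, then
some closed $1$-form agrees with $\alpha$ on $A$.
\end{lemma}

\begin{proof}
(i) Stokes' theorem gives $\int_Mh(df,df)\,\vol=0$. Since $df$ lies in $B^*$,
where $h$ is definite, $df=0$.

(ii) A nonzero real covector $\xi$ has $h(\xi,\xi)=0$, so it is not in $B^*$.
Thus $d_A$ has injective symbol. Taking adjoints with respect to $h$ and
$\vol$, the scalar operator $d_A^*d_A$ is elliptic and self-adjoint. Its kernel
is $\ker d_A$, which is orthogonal to $d_A^*\alpha$. By the Fredholm
alternative there is a smooth $f$ such that $\beta=\alpha-d_Af$ satisfies
$d_A^*\beta=0$. Then for every function $v$,
\[
0=\int_Mh(\beta,d_Av)\,\vol=\int_Mh(\beta,dv)\,\vol
=-i\int_M\ol v\,\Lambda d\beta\,\vol ,
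\]
so $\Lambda d\beta=0$. The form $\beta$ vanishes on $B$ and agrees with
$\alpha-df$ on $A$. As $A$ and $B$ are involutive, $d\beta$ vanishes on
$\wedge^2A$ and on $\wedge^2B$, that is, $d\beta\in\Gamma(A^*\wedge B^*)$. By
\eqref{eq:stokes}, $\int_MQ(d\beta,d\ol\beta)\,\vol=0$, and Lemma
\ref{lem:split} gives $d\beta=0$. The required form is $\beta+df$.
\end{proof}

\subsection{Automorphisms as complex Hamiltonians}

Let
\[
\hh=\Bigl\{\,u\in C^\infty(M,\C)\Bigm|\eps_u=0,\ \int_Mu\,\vol=0\,\Bigr\}.
\]
By \eqref{eq:eps}, the condition $\eps_u=0$ says that $X_u$ preserves $L$. So
$\hh$ is a Lie algebra under the Poisson bracket.

\begin{proposition}\label{prop:iso}
The map $u\mapsto[X_u^{0,1}]$ is an injective Lie algebra homomorphism
$\hh\to\g_\J$ with image $\g_0$. If $H^1(M,\C)=0$, it is surjective.
\end{proposition}

\begin{proof}
The image is $\g_0$ by \eqref{eq:eps}. Let $X=X_u$ and $Y=X_v$ with
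$u,v\in\hh$. By \eqref{eq:dorfman},
\[
[X,Y]=[X,Y^{1,0}]-[Y^{0,1},X^{1,0}]+2d\lan X^{1,0},Y^{0,1}\ran
+[X^{0,1},Y^{0,1}] .
\]
The first two terms lie in $L$, because $X$ and $Y^{0,1}$ preserve $L$ by
\eqref{eq:cocycle}. Hence $[X,Y]^{0,1}-[X^{0,1},Y^{0,1}]$ is $\db$-exact, and
the map is a homomorphism.

An element of $L^\pm$ has the form $e=Z\pm i\iota_Z\omega$ with $Z\in T_\pm$.
So for any functions $f$ and $u$,
\begin{equation}\label{eq:pm}
(\db f+X_u^{0,1})(e)=2\lan df+X_u,e\ran=Z(f\pm iu).
\end{equation}
If $\db f+X_u^{0,1}=0$, then $f+iu$ and $f-iu$ are constant by Lemma
\ref{lem:closed}(i), so $u$ is constant. This proves injectivity.

Now suppose $H^1(M,\C)=0$, and let $a\in\Gamma(L^*)$ satisfy $\db a=0$. Under
the bracket preserving isomorphism $\pi:L^\pm\to T_\pm$, the restriction
$a|_{L^\pm}$ becomes a form $\alpha$ as in Lemma \ref{lem:closed}(ii), with
$A=T_\pm$. Since closed $1$-forms are exact, there are functions $f_\pm$ with
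$a(e)=\pi(e)f_\pm$ for $e\in L^\pm$. Define $f$ and $u$ by $f\pm iu=f_\pm$.
Then $a=\db f+X_u^{0,1}$ by \eqref{eq:pm}, and $\eps_u=\db a=0$. Subtracting
from $u$ its mean value gives an element of $\hh$ that maps to $[a]$.
\end{proof}

\section{The Matsushima--Lichnerowicz theorem for constant scalar curvature}
\label{sec:main}

\begin{theorem}[Goto \cite{Go22}]\label{thm:main}
Let $(M,\J,\J_\psi)$ be a compact generalized K\"ahler manifold of symplectic
type whose scalar curvature is constant. Then $\g_0$ is reductive. If moreover
$H^1(M,\C)=0$, then $\g_\J$ is reductive.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:iso}, $\hh$ is finite dimensional, and it suffices to
show that $\hh$ is reductive. Since $S$ is constant, the right side of
\eqref{eq:main} is zero. So $\eps_u=0$ implies $\eps_{\ol u}=0$, and $\hh$ is
closed under conjugation. For $u,v,w\in\hh$ we have
\[
\int_M\{w,u\}\,\ol v\,\vol=-\int_Mu\,\ol{\{\ol w,v\}}\,\vol .
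\]
As $\ol w\in\hh$, the $L^2$-orthogonal complement in $\hh$ of an ideal is again
an ideal. Hence $\hh$ is a direct sum of ideals, each of which is simple or one
dimensional. In other words, $\hh$ is reductive.
\end{proof}

Poisson deformations of a K\"ahler structure are of symplectic type, so the
statement for them \cite[Theorem 6.6]{Go22} is a special case.

\begin{remark}
Formula \eqref{eq:main} also gives the eigenspace decomposition for generalized
extremal K\"ahler structures, which is derived in \cite[Section 9]{Go22} from a
Hessian formula. Suppose that $\eps_S=0$. Then $D=-2i\{S,\cdot\,\}$ is a
derivation of $\hh$, and for $u\in\hh$,
\[
\int_M(Du)\,\ol u\,\vol=-2i\int_MS\,\{u,\ol u\}\,\vol
=\int_M|\eps_{\ol u}|^2\,\vol .
\]
So $D$ is Hermitian and nonnegative, with kernel $\hh\cap\ol\hh$. Therefore
\[
\g_0\cong(\hh\cap\ol\hh)\oplus\bigoplus_{\lambda>0}\ker(D-\lambda).
\]
The first summand is reductive by the argument above. The second is a nilpotent
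ideal, because eigenvalues of a derivation add under the bracket.
\end{remark}

\end{document}
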